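# The Lifshits–Krein trace formula for normal operators and commuting tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A,B$ be commuting $d$-tuples of self-adjoint operators whose differences satisfy $\sum_n s_n(A_j-B_j)\log(1+n)<\infty$. We prove that there is an integrable vector field $\xi$ with $\operatorname{tr}(f(A)-f(B))=\int\nabla f\cdot\xi$. The differences need not commute. For this class of perturbations, which contains every Schatten class $S_p$ with $p<1$, this answers the questions of Aleksandrov, Peller and Potapov, including the one on absolute continuity. We also prove a dimension-free eigenvalue matching inequality for normal matrices in every Schatten norm with $1<p<\infty$.

## 1. Introduction

Krein's theorem [K] states the following. If $X,X'$ are self-adjoint and $X-X'\in S_1$, there is $\zeta\in L^1(\mathbb R)$ with
$$\operatorname{tr}(G(X)-G(X'))=\int G'\zeta\quad(G\in C_c^\infty(\mathbb R)),\qquad \|\zeta\|_1\le\|X-X'\|_1 .$$
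Gesztesy, Makarov and Naboko [GMN] obtain $\zeta$ from logarithms of operator-valued Herglotz functions, and relate it to spectral averaging along a path from $X'$ to $X$.

Aleksandrov, Peller and Potapov [APP, §4, Problems 2 and 3] asked whether this theorem holds for normal operators and for commuting tuples. Do finite spectral shift measures exist, and can they be chosen absolutely continuous? The basic obstacle is that the segment joining two commuting tuples usually consists of noncommuting tuples.

**Previous results.**

- Skripka [Sk] and Chattopadhyay, Giri, Pradhan and Usachev [CGPU] obtained spectral shift measures when that segment does consist of commuting tuples, that is, when the differences $A_j-B_j$ commute with each other.
- Without this assumption, $\|f(A)-f(B)\|_1$ is controlled by the Besov $B^1_{\infty,1}$ norm of $f$ [APPS, NP], and the weak $S_1$ quasinorm by the Lipschitz norm [CSZ]. Neither estimate produces a measure.
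- For noncommuting pairs the formula is false [APP].

I know of no earlier result covering even all finite-rank perturbations.

**New results.** Throughout, $A=(A_1,\dots,A_d)$ and $B=(B_1,\dots,B_d)$ are tuples of possibly unbounded self-adjoint operators on a Hilbert space $\mathcal H$, with joint spectral measures $E_A,E_B$. We assume $A_j=B_j+V_j$ with $V_j\in S_1$, and put
$$\Lambda(V)=\sum_{j=1}^d\sum_{n\ge1}s_n(V_j)\log(1+n),$$
where $s_n$ denotes the singular values.

**Theorem 1.** *If $\Lambda(V)<\infty$, there is $\xi\in L^1(\mathbb R^d;\mathbb R^d)$ with $\|\xi\|_1\le C_d\Lambda(V)$ such that*
$$\operatorname{tr}\big(f(A)-f(B)\big)=\int_{\mathbb R^d}\nabla f(x)\cdot\xi(x)\,dx\qquad(f\in C_c^\infty(\mathbb R^d)).$$

Normal operators are the case $d=2$. The hypothesis is stronger than trace class by a logarithm. I do not know whether the logarithm can be removed, so the problem for all of $S_1$ remains open.

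For matrices, a bound on $\xi$ is dual to a bound on the cost of matching eigenvalues. The second theorem shows that no logarithm is needed for any exponent $p>1$.

**Theorem 2.** *Let $\dim\mathcal H=n$, and let $a_1,\dots,a_n$ and $b_1,\dots,b_n$ be the joint eigenvalues of $A$ and $B$. With minima over permutations $\pi$,*
$$\min_\pi\sum_k|a_k-b_{\pi(k)}|\le C_d\Lambda(V),$$
$$\min_\pi\sum_k|a_k-b_{\pi(k)}|^p\le C_d^{\,p}\,\frac p{p-1}\sum_j\|V_j\|_p^p\qquad(1<p<\infty).$$

For general normal matrices, dimension-free bounds were known for $p=2$ (Hoffman–Wielandt [HW]) and $p=\infty$ (Bhatia–Davis–McIntosh [BDM]). For other $p$, the results I know assume that the matrices are Hermitian, are unitary, or have normal difference; see [Bh, ADT].

**Method.** Krein's theorem can be localized, and it then controls functions on a Lipschitz graph (§§3–4). Commutativity forces the relevant part of the joint spectrum to follow such a graph, as long as localizing the perturbation does not change its normalized density operator. Each change uses up von Neumann entropy, and the total entropy is at most $C\Lambda(V)$ (§5). The resulting stopping-time construction is modelled on the corona decompositions of David and Semmes [DS].

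## 2. Notation and basic estimates

Unless stated otherwise, constants $C,c>0$ depend only on $d$. "Bounded overlap" means overlap at most $C$. All test functions are real. We write
$$\delta F=F(A)-F(B),\qquad \nu(F)=\operatorname{tr}\delta F.$$

On $\mathcal K=\mathcal H\oplus\mathcal H$ put
$$E=E_A\oplus E_B,\quad \mathbf A_j=A_j\oplus B_j,\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad W_j=\begin{pmatrix}0&V_j\\V_j&0\end{pmatrix}.$$
Let $W=\bigoplus_jW_j$ on $\mathcal K^d$, where $E$ acts diagonally. For Borel sets $S,Q$ define
$$W_S=E(S)WE(S),\quad m(S)=\|W_S\|_1,\quad \mu_Q(S)=\operatorname{tr}E(S)|W_Q|,\quad \mu=\mu_{\mathbb R^d}.$$
By Cauchy–Schwarz,
$$\|E(S)WE(S')\|_1\le\big(\mu_Q(S)\mu_Q(S')\big)^{1/2}\qquad(S,S'\subset Q).\tag{1}$$
In particular $m(S)\le\mu_Q(S)$. Hence $\sum m(S_i)\le N\,m(Q)$ for subsets $S_i\subset Q$ with overlap at most $N$.

For bounded $S,S'$ we have
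$$E(S)W_jE(S')=[\mathbf A_j,E(S)JE(S')].\tag{2}$$
So for a cube $R$, the norm $\|W_R\|$ is at most the side length of $R$.

Let $\kappa$ be the finite measure with $\kappa(S\times S')=\|E(S)WE(S')\|_2^2$, and put
$$b_r(S)=\int_{S\times\mathbb R^d}\frac r{r^2+|x-y|^2}\,d\kappa(x,y).$$

For $F(x)=\int\hat F(t)e^{it\cdot x}dt\in C_c^\infty$, Duhamel's formula gives
$$\delta F=i\int\hat F(t)\int_0^1e^{is\,t\cdot A}(t\cdot V)e^{i(1-s)t\cdot B}\,ds\,dt=\sum_j\iint F_j(x,y)\,dE_A(x)V_j\,dE_B(y),\tag{3}$$
where $F_j(x,y)=\int_0^1\partial_jF(sx+(1-s)y)\,ds$. Thus $\delta F\in S_1$, and $\nu$ is a distribution.

Call $\chi$ *adapted* to a ball $D$ of radius $r$ if $\chi\in C_c^\infty(D)$ and $|\nabla^k\chi|\le Cr^{-k}$ for $0\le k\le2d+2$. Then $\int|t||\hat\chi|\le C/r$ and $|\chi_j(x,y)|\le C/(r+|x-y|)$. So (3) gives
$$\|E_A(S)\,\delta\chi\,E_B(S')\|_1\le Cr^{-1}\|E(S)WE(S')\|_1,\tag{4}$$
$$\|E_A(S)\,\delta\chi\|_2^2+\|\delta\chi\,E_B(S)\|_2^2\le Cr^{-1}b_r(S).\tag{5}$$
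Since $E_A(D^c)\,\delta\chi\,E_B(D^c)=0$, we also have $\|\delta\chi\|_2^2\le Cr^{-1}b_r(D)$.

Finally, fix $2^d$ dyadic grids such that every ball of radius $r$ lies in a cube of side at most $Cr$ from one of them (the standard one-third trick). For such a grid $\mathcal G$, let $\mathcal G_k$ denote its cubes of side $2^k$.

## 3. A local form of Krein's theorem

For a ball $D$ of radius $r$, put
$$w(D)=m(3D)+b_r(3D).$$
An *atom* on $D$ is a function $\chi(x)g(x_j)$, where $0\le\chi\le1$ is adapted to $D$, and the *profile* $g\in C^\infty(\mathbb R)$ satisfies $|g'|\le C$ and $|g(x_j)|\le Cr$ for $x\in D$. No bound on $g''$ is assumed.

**Lemma 3.**

(a) *If $\psi/r$ is adapted to $2D$, there is $\zeta\in L^1(\mathbb R)$ with $\|\zeta\|_1\le Cw(D)$ and $\nu(G\circ\psi)=\int G'\zeta$ for $G\in C_c^\infty(\mathbb R)$. In particular, $|\nu(\psi)|\le Cw(D)$.*

(b) *Every atom on $D$ satisfies $|\nu(\chi g)|\le Cw(D)$. For fixed $\chi$ and $j$, if profiles $g_n$ tend to $0$ uniformly, then $\nu(\chi g_n)\to0$.*

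*Proof.* (a) Choose smooth $\alpha,\beta$ with $\alpha^2+\beta^2=1$ and $\alpha=1$ on $2D$, such that $\alpha$ and $1-\beta$ are adapted to $3D$. Put
$$T=\alpha(A)\alpha(B)+\beta(A)\beta(B),\qquad R=\alpha(A)\beta(B)-\beta(A)\alpha(B).$$
Then $T^*T+R^*R=1$, $T-1\in S_1$, and $R=\delta\alpha\,\beta(B)-\delta\beta\,\alpha(B)$. Since $T$ has index zero, $T=U|T|$ with $U$ unitary. By (5),
$$\|U-T\|_1=\operatorname{tr}(1-|T|)\le\|R\|_2^2\le Cr^{-1}b_r(3D).$$
Since $\psi\beta=0$,
$$\psi(A)T-T\psi(B)=\alpha(A)\,\delta\psi\,\alpha(B).$$
By (4), this operator has trace norm at most $Cm(3D)$. Hence
$$\|\psi(A)-U\psi(B)U^*\|_1\le Cw(D).$$
Apply Krein's theorem to this pair. Because $U-1\in S_1$, we have $\operatorname{tr}(UXU^*-X)=0$ for every bounded $X$, so the conjugation does not affect the trace.

(b) We may assume that $D$ is centred at $0$. Choose $\phi$ with $\phi=x_j$ on $D$, $|\phi|\le2r$, and $\phi/r$ adapted to $2D$. Fix $\omega\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and put
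$$G(t)=\omega(t/r-5)\,g(t-5r).$$
Then $|G'|\le C$, $G(\phi)=0$ and $G(\phi+5r)=g(\phi)$. Fix a smooth $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Translating the integration variable gives
$$\chi\,g(x_j)=\int_{-1}^1\Big[G\big(\phi+5r\vartheta(v+\chi)\big)-G\big(\phi+5r\vartheta(v)\big)\Big]dv .$$
After subtracting the constant $5r\vartheta(v)$, both arguments of $G$ satisfy the hypothesis of (a), uniformly in $v$. This proves the bound.

If $g_n\to0$ uniformly, then $G_n'\to0$ weak-$*$ in $L^\infty$. The last assertion follows from (a) and dominated convergence in $v$. ∎

## 4. Summing the nonlocal terms

A ball has *scale* $k$ if its radius lies in $[2^k,2^{k+1})$.

**Lemma 4.**

(a) *There are numbers $e_k\ge0$ with $\sum_{k\in\mathbb Z}e_k\le C\|W\|_1$ and the following property. Let $\mathcal B$ be a family of balls $D$ such that, at each scale, the balls $6D$ have bounded overlap. If $I$ is the set of scales that occur, then*
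$$\sum_{D\in\mathcal B}w(D)\le C\sum_{D\in\mathcal B}m(6D)+C\sum_{k\in I}e_k .$$

(b) *For all $r$ and $S$, $b_r(S)\le C(\mu(S)\|W\|_1)^{1/2}$.*

*Proof.* For each grid put $\mu_l^{\mathcal G}=\sum_{R\in\mathcal G_l}\mu_R$. Its total mass $M_l^{\mathcal G}=\sum_{R\in\mathcal G_l}m(R)$ is nondecreasing in $l$ and at most $\|W\|_1$.

For $r\in[2^k,2^{k+1})$, the one-third trick gives
$$\frac r{r^2+|x-y|^2}\le C\sum_{\mathcal G}\sum_{n\ge0}2^{-k-2n}\sum_{R\in\mathcal G_{k+n}}1_R(x)1_R(y).$$
Also $\kappa((S\cap R)\times R)=\operatorname{tr}E(S)W_R^2\le2^{k+n}\mu_R(S)$ for $R\in\mathcal G_{k+n}$. Therefore
$$b_r(S)\le C\sum_{\mathcal G}\sum_{n\ge0}2^{-n}\mu^{\mathcal G}_{k+n}(S).\tag{6}$$
By (1), $\mu_R(S)\le\|E(S)W_R\|_1\le(\mu(S\cap R)\mu(R))^{1/2}$. Cauchy–Schwarz now proves (b).

For (a), fix an integer $k_0$ with $2^{k_0}\ge\sqrt d$. If $D$ has scale $k$, cover $3D$ by the cubes $S\in\mathcal G_{k-k_0}$ contained in $6D$. Then
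$$\mu^{\mathcal G}_{k+n}(3D)\le m(6D)+\sum_{S\subset6D}\big(\mu^{\mathcal G}_{k+n}(S)-m(S)\big).$$
The differences are nonnegative, and their sum over all of $\mathcal G_{k-k_0}$ is $M^{\mathcal G}_{k+n}-M^{\mathcal G}_{k-k_0}$. By (6), the required inequality holds with
$$e_k=\sum_{\mathcal G}\sum_{n\ge0}2^{-n}\big(M^{\mathcal G}_{k+n}-M^{\mathcal G}_{k-k_0}\big).$$
Telescoping in $k$ gives $\sum_ke_k\le2^d\sum_n2^{-n}(n+k_0)\|W\|_1$. ∎

## 5. Entropy and Lipschitz graphs

In §§5–7 we assume $\Lambda(V)<\infty$. Define
$$H(S)=\sum_ns_n(W_S)\Big(2+\log\frac{m(S)}{s_n(W_S)}\Big)\ \ge\ m(S),$$
omitting zero singular values. The singular values of $W$ are the numbers $s_n(V_j)$, each taken twice. Gibbs' inequality, with comparison probabilities $1/(2d\,n(n+1))$, gives
$$H(\mathbb R^d)\le C\Lambda(V).\tag{7}$$

Let $Q$ be a cube or $\mathbb R^d$, with $m(Q)>0$. For Borel $S\subset Q$ with $\mu_Q(S)>0$, define the density operator
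$$\rho_S=\frac{|W_Q|^{1/2}E(S)|W_Q|^{1/2}}{\mu_Q(S)},\qquad\text{so that}\qquad\rho_Q=\frac{|W_Q|}{m(Q)} .$$
Put $\Delta(S)=\|\rho_S^{1/2}-\rho_Q^{1/2}\|_2$. Call $S$ *typical for $Q$* if $\mu_Q(S)>0$ and $\Delta(S)\le1/(4d)$. Sets with $\mu_Q(S)=0$ have $m(S)=H(S)=0$ and are omitted from the sums below.

**Lemma 5.**

(a) *For disjoint $S_i\subset Q$,*
$$\sum_i\big(H(S_i)+m(S_i)\Delta(S_i)^2\big)\le H(Q).$$

(b) *If $Q$ is a cube, there is a coordinate $j$ such that, for all typical $S,S'$ and all $x\in S$, $y\in S'$,*
$$|x-y|\le C\big(|x_j-y_j|+\operatorname{diam}S+\operatorname{diam}S'\big).$$

*Proof.* (a) Fix $S$, and put $\tau=\mu_Q(S)\ge m(S)$ and $K=E(S)|W_Q|^{1/2}$. Then $W_S=K(\operatorname{sgn}W_Q)K^*$ and $K^*K=\tau\rho_S$.

The function $\varphi(s)=s(2+\log(\tau/s))$ is increasing on $[0,\tau]$, and $\varphi(e^x)$ is convex there. For such functions Horn's inequality [Si, Ch. 1] states that $\sum\varphi(s_n(XY))\le\sum\varphi(s_n(X)s_n(Y))$. Hence
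$$H(S)\le\sum_n\varphi(s_n(W_S))\le\tau\big(2-\operatorname{tr}\rho_S\log\rho_S\big).$$

Next we use Klein's argument. For $a\in[0,1]$ and $b\in(0,1]$,
$$a\log(1/a)+2a\le a\log(1/b)+2\sqrt{ab}.$$
Sum this over the eigenvalues $a$ of $\rho_S$ and $b$ of $\rho_Q$ on $\overline{\operatorname{ran}}\,\rho_Q$, weighted by the squared moduli of the inner products of the eigenvectors. The result is
$$-\operatorname{tr}\rho_S\log\rho_S+\Delta(S)^2\le-\operatorname{tr}\rho_S\log\rho_Q .$$
Thus $H(S)+m(S)\Delta(S)^2\le\operatorname{tr}\big(\mu_Q(S)\rho_S(2-\log\rho_Q)\big)$. Now sum over $S=S_i$, using $\sum\mu_Q(S_i)\rho_{S_i}\le|W_Q|$.

(b) Choose $j$ with $\|E(Q)W_jE(Q)\|_1\ge m(Q)/d$. Let $\sigma$ be $\operatorname{sgn}W_Q$ times the projection onto the $j$th summand of $\mathcal K^d$. Then $\|\rho_Q^{1/2}\sigma\rho_Q^{1/2}\|_1\ge1/d$. Put
$$Y_i=\big(\mu_Q(S)\mu_Q(S')\big)^{-1/2}E(S)W_iE(S').$$
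By (1), $\|Y_i\|_1\le1$ for all $i$. The polar decompositions of $E(S)|W_Q|^{1/2}$ and $E(S')|W_Q|^{1/2}$ give
$$\|Y_j\|_1=\|\rho_S^{1/2}\sigma\rho_{S'}^{1/2}\|_1\ge\frac1d-\Delta(S)-\Delta(S')\ge\frac1{2d}.$$
By (2) and commutativity, $[\mathbf A_i,Y_j]=[\mathbf A_j,Y_i]$. Replacing $\mathbf A$ by $x$ on the left and by $y$ on the right, we obtain
$$\|(x_i-y_i)Y_j-(x_j-y_j)Y_i\|_1\le2(\operatorname{diam}S+\operatorname{diam}S').$$
Together with the bounds on $\|Y_i\|_1$ and $\|Y_j\|_1$, this proves (b). ∎

For a cube $Q$ define
$$\lambda_Q(x)=\inf_{S\text{ typical for }Q}\ \sup_{y\in S}|x-y|,$$
with $\lambda_Q=\infty$ if $m(Q)=0$. If $m(Q)>0$, then $Q$ itself is typical, so $\lambda_Q$ is finite. It is $1$-Lipschitz and satisfies $\lambda_Q\ge\operatorname{dist}(\cdot,Q)$. By Lemma 5(b),
$$|x-y|\le C\big(|x_j-y_j|+\lambda_Q(x)+\lambda_Q(y)\big)\qquad(x,y\in\mathbb R^d).\tag{8}$$

**Lemma 6.** *There is $c_1=c_1(d)\le1/100$ such that for every $L>0$ there are $1$-Lipschitz functions $\ell_i$, with $\ell_0\equiv L$ and $0\le\ell_{i+1}\le\ell_i/10$, and families $\mathcal W_i$ of balls, with the following properties.*

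(i) *A ball $D\in\mathcal W_i$ with centre $x_D$ has radius $r_D=c_1\ell_i(x_D)>0$. For each $i$ the balls $10D$ have bounded overlap, and there is a partition of unity $(\chi_D)_{D\in\mathcal W_i}$ on $\{\ell_i>0\}$ with $\chi_D\ge0$ adapted to $D$.*

(ii) *For each $D\in\mathcal W_i$ there is $j=j(D)$ such that*
$$|x-y|\le C\big(|x_j-y_j|+\ell_{i+1}(x)+\ell_{i+1}(y)\big)\qquad(x,y\in D).$$

(iii) $\displaystyle\sum_i\sum_{D\in\mathcal W_i}m(10D)\le C\Lambda(V)$.

*Proof.* Let $\ell\ge0$ be bounded and $1$-Lipschitz. In each grid take the maximal cubes with $10\operatorname{diam}Q\le\inf_Q\ell$. They partition $\{\ell>0\}$, and $\ell\le22\operatorname{diam}Q$ on $Q$. Let $\mathcal Q(\ell)$ be the collection of these cubes from all the grids, and put
$$H[\ell]=\sum_{Q\in\mathcal Q(\ell)}H(Q),\qquad m[\ell]=\sum_{Q\in\mathcal Q(\ell)}m(Q).$$
Decreasing $\ell$ refines each partition, so it does not increase $m[\ell]$.

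On $Q^*=\{x:\operatorname{dist}(x,Q)\le\ell(x)/2\}$, the function $\ell$ is comparable to $\operatorname{diam}Q$. So each $Q^*$ meets boundedly many others. Colour $\mathcal Q(\ell)$ with $N=N(d)$ colours so that sets $Q^*$ of the same colour are disjoint.

Given $\ell=\ell_{qN}$, define for $n=1,\dots,N$
$$\ell_{qN+n}=\min\Big(\tfrac1{10}\ell_{qN+n-1},\ \inf\{\lambda_Q:Q\in\mathcal Q(\ell)\text{ has colour }n\}\Big).$$
This defines all the $\ell_i$. Let $\mathcal W_i$ be a standard Whitney cover satisfying (i). Take $c_1$ so small that each $10D$ lies in a cube of $\mathcal Q(\ell_i)$, which is possible by the one-third trick.

*Proof of (ii).* Let $D\in\mathcal W_i$ and $i+1=qN+n$. If $Q$ has colour $n$ and $\lambda_Q<\ell_i/10$ somewhere on $D$, then $x_D\in Q^*$. So there is at most one such $Q$. If $\ell_{i+1}=\ell_i/10$ at $x$ or at $y$, then (ii) holds because $|x-y|\le2r_D$. Otherwise $\ell_{i+1}=\lambda_Q$ at both points, and (8) applies.

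*Proof of (iii).* Let $\ell=\ell_{qN}$ and $\ell'=\ell_{(q+1)N}$. Each $S\in\mathcal Q(\ell')$ lies in a cube $Q\in\mathcal Q(\ell)$ of the same grid. For $x\in S$ we have $\operatorname{diam}S<\ell'(x)\le\lambda_Q(x)$, so $S$ is not typical for $Q$. Lemma 5(a) gives
$$H[\ell']+(4d)^{-2}m[\ell']\le H[\ell].$$
It also gives $m[\ell_0]\le H[\ell_0]\le2^dH(\mathbb R^d)$. Summing over $q$, and using (7) and the monotonicity of $m[\cdot]$, we get $\sum_im[\ell_i]\le C\Lambda(V)$. Finally, bounded overlap gives $\sum_{D\in\mathcal W_i}m(10D)\le Cm[\ell_i]$. ∎

Let $\mathcal W$ be the disjoint union of the $\mathcal W_i$. If $x\in6D$ with $D\in\mathcal W_i$, then $\ell_i(x)$ is comparable to $r_D$. Since $\ell_{i+1}\le\ell_i/10$, at a fixed scale this happens for boundedly many $i$. So Lemma 4(a) applies and gives
$$\sum_{D\in\mathcal W}w(D)\le C\Lambda(V).\tag{9}$$

## 6. The Lipschitz bound

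**Proposition 7.** *For $f\in C_c^\infty(\mathbb R^d)$, $\;|\nu(f)|\le C\Lambda(V)\|\nabla f\|_\infty$.*

*Proof.* Assume $|\nabla f|\le1$, and apply Lemma 6 with any $L\ge\|f\|_\infty$. Let $0<\varepsilon<c_1L$ be so small that $|\nabla^kf|\le\varepsilon^{1-k}$ for $1\le k\le2d+2$.

For $D\in\mathcal W_i$ and $j=j(D)$, let $g_D$ be the function
$$t\mapsto\inf_{y\in D}\big(f(y)+C|t-y_j|+C\ell_{i+1}(y)\big),$$
truncated at the levels $\pm\sup_D|f|$. Here $C$ is the constant in Lemma 6(ii). Then $g_D$ is $C$-Lipschitz, and that lemma gives
$$|f(x)-g_D(x_j)|\le C\ell_{i+1}(x)\qquad(x\in D).\tag{10}$$
Let $g_D^\varepsilon$ be the convolution of $g_D$ with an even mollifier of width $\varepsilon$, regarded as a function of $x_j$.

In the following sums, $D\in\mathcal W_i$ and $D'\in\mathcal W_{i+1}$ range only over balls of radius at least $\varepsilon$. Put
$$u_i=\sum_D\chi_D,\qquad R_i=\sum_D\chi_D\,(f-f(x_D)).$$
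We have $u_i=1$ wherever $\ell_i\ge2\varepsilon/c_1$, and in particular on the support of $R_{i+1}$. Also $R_i=0$ for large $i$. Direct expansion gives
$$f-R_0=\sum_{D\in\mathcal W_0}\chi_Df(x_D),\tag{11}$$
$$R_i-R_{i+1}=\sum_D\chi_D\big(g_D^\varepsilon-f(x_D)\big)-\sum_{D,D'}\chi_D\chi_{D'}\big(g_D^\varepsilon-f(x_{D'})\big)+\sum_DF_D,\tag{12}$$
where
$$F_D=\chi_D(1-u_{i+1})(f-g_D^\varepsilon).$$
Only finitely many terms are nonzero.

By (10), the terms of (11) and of the first sum in (12) are atoms on $D$, and the terms of the second sum are atoms on $D'$. Each $D'$ meets boundedly many $D$. By Lemma 3(b) and (9), all these atoms together contribute at most $C\Lambda(V)$ to $|\nu(f)|$.

The function $F_D$ is supported in $D\cap\{\ell_{i+1}\le2\varepsilon/c_1\}$. By (10), $|\nabla^kF_D|\le C\varepsilon^{1-k}$ for $0\le k\le2d+2$. Use a lattice partition of unity to write
$$F_D=\sum_PF_{D,P},$$
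where $P$ runs over lattice balls of radius $\varepsilon$ and $F_{D,P}/\varepsilon$ is adapted to $P$.

If $F_{D,P}\ne0$, then $6P\subset10D$, and at the centre of $P$ we have $\ell_{i+1}\le C\varepsilon$ and $\ell_i\ge\varepsilon$. Hence each $P$ is used by boundedly many pairs $(i,D)$. Let $k$ be the scale of the balls $P$. For any subfamily $\mathcal W'\subset\mathcal W$, Lemmas 3(a) and 4(a) give
$$\sum_{D\in\mathcal W'}|\nu(F_D)|\le C\sum_{D\in\mathcal W'}m(10D)+Ce_k,\tag{13}$$
where $F_D=0$ if $r_D<\varepsilon$. For $\mathcal W'=\mathcal W$ the right side is at most $C\Lambda(V)$. ∎

## 7. Absolute continuity and the proof of Theorem 1

Proposition 7 already yields spectral shift measures. To obtain functions, we show that the terms $F_D$ disappear in the limit.

**Lemma 8.** *For fixed $f$ and $L$, $\;\sum_{D\in\mathcal W}|\nu(F_D)|\to0$ as $\varepsilon\to0$.*

*Proof.* Since $e_k\to0$, by (13) and Lemma 6(iii) it suffices to treat one ball $D\in\mathcal W_i$. In this proof, constants may also depend on $D$ and $\|W\|_1$. Put
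$$Z=\{\ell_{i+1}=0\},\qquad O_\varepsilon=\{0<\ell_{i+1}\le C\varepsilon\},$$
with $C$ so large that $3P\setminus Z\subset O_\varepsilon$ whenever $F_{D,P}\ne0$. Then $\mu(O_\varepsilon)\to0$.

By Lemma 6(ii), any slab $\{|x_j-t|\le\varepsilon\}$ meets boundedly many of these balls $P$. So there are $O(1/\varepsilon)$ of them.

Fix $\eta>0$, and call $P$ *good* if $|F_{D,P}|\le\eta\varepsilon$ on $Z$. By (10), $f=g_D$ on $Z\cap D$. At almost every $t$, $g_D$ is differentiable, and there $\sup_{|s-t|\le3\varepsilon}|g_D^\varepsilon(s)-g_D(s)|=o(\varepsilon)$. It follows that all but $o(1/\varepsilon)$ of the balls are good.

Fix $\tau>0$. Write $V_j=V_j'+V_j''$ with self-adjoint summands, $V_j'$ of finite rank and $\|V_j''\|_1\le\tau$. Define $m''$ like $m$, using $V''$. We shall use the inequality
$$\|Y\|_1\le q\|Y\|+\|Y-Y'\|_1\qquad(\operatorname{rank}Y'\le q).\tag{14}$$
Below, $q$ depends on $\tau$ but not on $\eta$ or $\varepsilon$.

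*Balls that are not good.* By (2) and (14), $m(6P)\le Cq\varepsilon+m''(6P)$. By Lemmas 3(a) and 4(a), these balls contribute at most $C\tau+o(1)$.

*Good balls.* Let $F=F_{D,P}$, and take $\alpha,\beta$ as in Lemma 3 for the ball $P$. Since $F\beta=0$,
$$\nu(F)=\operatorname{tr}\big(\alpha(A)^2\,\delta F\,\alpha(B)^2\big)+\operatorname{tr}\big(\delta\beta\,F(A)\,\delta\beta\big)-\operatorname{tr}\big(\delta\beta\,F(B)\,\delta\beta\big).$$
By (5), the last two terms are bounded by $C\eta\,b_\varepsilon(P)+Cb_\varepsilon(P\setminus Z)$. By Lemma 4(b), their sum over $P$ is at most $C\eta+o(1)$.

By (4) and (1), the first term is bounded by
$$\|Y\|_1+C\big(\mu(3P\setminus Z)\mu(3P)\big)^{1/2},\qquad Y=E_A(3P\cap Z)\,\delta F\,E_B(3P\cap Z).$$
The square roots sum to $o(1)$, and $\|Y\|\le2\eta\varepsilon$.

After rescaling by $\varepsilon$, the kernels $F_j$ in (3) are uniformly bounded in $C^{2d+1}$. So on $3P\times3P$ they have Fourier expansions with coefficients $O((1+|n|)^{-2d-1})$, $n\in\mathbb Z^{2d}$. Truncate these expansions and replace $V$ by $V'$. This produces an operator $Y'$ of rank at most $q$ with
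$$\|Y-Y'\|_1\le\tau\,m(3P)+Cm''(3P).$$
By (14), the norms $\|Y\|_1$ sum to at most $Cq\eta+C\tau$.

Now let $\varepsilon\to0$, then $\eta\to0$, then $\tau\to0$. ∎

*Proof of Theorem 1.* We first show that, for $f_n\in C_c^\infty$,
$$\|\nabla f_n\|_\infty\le1,\quad\|f_n\|_\infty\to0\qquad\Longrightarrow\qquad\nu(f_n)\to0.\tag{15}$$
Take $L=1$. Then the balls, cutoffs and coordinates of the atoms in (11) and (12) do not depend on $f_n$. Their profiles have supremum norm at most $2\|f_n\|_\infty$.

For each cutoff $\chi$, take the supremum of $|\nu(\chi g)|$ over all such profiles. By Lemma 8, $|\nu(f_n)|$ is at most the sum of these suprema. By Lemma 3(b), each supremum tends to zero and is at most $Cw(D)$ for the corresponding ball. So (15) follows from (9) and dominated convergence.

Write $\|\nu\|=\sup\{|\nu(f)|:f\in C_c^\infty,\ \|\nabla f\|_\infty\le1\}$. By Proposition 7, $\|\nu\|\le C\Lambda(V)$. The Hahn–Banach and Riesz theorems give a vector measure $\sigma$ of mass $\|\nu\|$ with $\nu(f)=\int\nabla f\cdot d\sigma$.

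Let $\phi_t\ge0$ be an even mollifier of width $t$. The functional $\nu_t(f)=\nu(f*\phi_t)$ is represented by the field $\sigma*\phi_t$, whose $L^1$ norm is at most $\|\nu\|$. If $|\nabla f|\le1$, then $f-f*\phi_t$ has gradient at most $2$ and supremum at most $t$. So (15) gives $\|\nu-\nu_t\|\le\|\nu\|/2$ for small $t$.

The functional $\nu-\nu_t$ again satisfies (15). Iterating and summing the resulting fields gives $\xi\in L^1$ with $\|\xi\|_1\le2\|\nu\|$. ∎

## 8. Proof of Theorem 2

The first inequality follows from Proposition 7 by Kantorovich–Rubinstein duality and Birkhoff's theorem.

For the second, let $a$ and $b$ run over the joint eigenvalues of $A$ and $B$, with multiplicity. Let $U$ be the unitary matrix relating the two eigenbases, so that $V_j$ has entries $(a-b)_jU_{ab}$. Now $\nu(f)=\sum f(a)-\sum f(b)$ makes sense for every function $f$.

Fix one dyadic grid $\mathcal G$. Let $n_A(Q)$ and $n_B(Q)$ count the eigenvalues of $A$ and $B$ in $3Q$, and let $n(Q)$ be their minimum. For a small constant $c$, put
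$$N(r)=\frac1r\sum_j\ \sum_{s_l(V_j)>cr}s_l(V_j).$$

**Lemma 9.** *There are weights $0\le\omega_Q\le n(Q)$, finitely many of them nonzero, such that $\sum_{Q\in\mathcal G_k}\omega_Q\le CN(2^{k-1})$ and, for every continuous $f$,*
$$|\nu(f)|\le C\sum_{Q\in\mathcal G}\omega_Q\operatorname{osc}_{3Q}f.$$

*Proof.* Fix a smooth $\theta$, supported in the unit ball and equal to $1$ near $0$. Let $T_r=[\theta((a-b)/r)U_{ab}]$.

Entrywise multiplication by $h((a-b)/r)$ has norm at most $\|\hat h\|_1$ in both the operator norm and the trace norm. Hence $\|T_r\|\le C$ and $\|\partial_rT_r\|\le C/r$. By dyadic decomposition, the functions $h_j(z)=(1-\theta(z))z_j/|z|^2$ have integrable Fourier transforms. Moreover,
$$(U-T_r)_{ab}=r^{-1}\sum_jh_j((a-b)/r)(V_j)_{ab}.$$
Split each $V_j$ at the singular value $cr$. For small $c$, this writes $U-T_r$ as a matrix of norm at most $1/4$ plus a matrix of trace norm at most $CN(r)$. So $T_r$ has at most $CN(r)$ singular values in $[0,1/2]$.

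We now use a McKean–Singer type supertrace. Put
$$M=\begin{pmatrix}0&T_r\\T_r^*&0\end{pmatrix},\qquad\Gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\mathbf f=f(A)\oplus f(B).$$
Fix $\gamma\in C_c^\infty(-1/4,1/4)$ with $\gamma(0)=1$, and let $\Phi(r)=\operatorname{tr}\Gamma\mathbf f\gamma(M^2)$. For large $r$, $T_r=U$, so $\Phi(r)=0$. For small $r$, $M$ commutes with $\mathbf f$. Since $M$ anticommutes with $\Gamma$, we then have $\Phi(r)=\operatorname{tr}\Gamma\mathbf f=\nu(f)$.

In an eigenbasis of $M$, with eigenvalues $t_l$, let $Y_r$ be the entrywise product of $\partial_rM$ with the divided differences $\gamma^{[1]}(t_l^2,t_{l'}^2)$. The Daleckii–Krein formula gives $\partial_r\gamma(M^2)=MY_r+Y_rM$. Hence
$$\Phi'(r)=\operatorname{tr}\Gamma[\mathbf f,M]Y_r .$$
As in (3), the divided difference multiplier has bounded norm, so $\|Y_r\|\le C/r$. Also $\operatorname{rank}Y_r\le CN(r)$, by the choice of the support of $\gamma$.

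For $2^{k-1}<r\le2^k$, the band structure of $T_r$ gives
$$[\mathbf f,M]=\sum_{Q\in\mathcal G_k}E(Q)[\mathbf f,M]E(3Q).$$
Each summand has norm at most $C\operatorname{osc}_{3Q}f$ and rank at most $2n(Q)$. Furthermore,
$$\sum_{Q\in\mathcal G_k}\|E(3Q)Y_rE(Q)\|_1\le3^d\|Y_r\|_1\le CN(r)/r.$$
Integrating $\Phi'$ proves the lemma, with
$$\omega_Q=\int_{2^{k-1}}^{2^k}\min\big(n(Q),\ r\|E(3Q)Y_rE(Q)\|_1\big)\frac{dr}r .\qquad∎$$

To pass from Lemma 9 to a matching we use the Hopf–Lax semigroup, as in [BGL]. Let $\mathsf W=\min_\pi\sum|a_k-b_{\pi(k)}|^p$. By linear programming duality there are numbers $\psi_b$ such that
$$\mathsf W=\sum_af_1(a)-\sum_b\psi_b,\qquad\text{where}\quad f_t(x)=\min_b\big(\psi_b+t^{1-p}|x-b|^p\big).$$
By convexity,
$$f_{t+\tau}(y)\le f_t(x)+\tau^{1-p}|x-y|^p.\tag{16}$$
Let $\langle\cdot\rangle$ denote the average over $t\in[1/3,2/3]$. Define the nonnegative numbers
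$$u_a=\langle f_t(a)-f_1(a)\rangle,\qquad u_b=\langle\psi_b-f_t(b)\rangle,\qquad o_Q=\langle\operatorname{osc}_{3Q}f_t\rangle .$$
Let $x$ run over all $2n$ eigenvalues. Lemma 9 gives
$$\mathsf W+\sum_xu_x=\langle\nu(f_t)\rangle\le C\sum_Q\omega_Qo_Q.\tag{17}$$

Suppose $a,b\in3Q$. Put $R=\operatorname{diam}3Q$ and $v(t)=\inf_{3Q}f_t$, a nonincreasing function. For $0<\tau\le1/6$, (16) gives $\operatorname{osc}_{3Q}f_t\le v(t-\tau)-v(t)+\tau^{1-p}R^p$. Therefore
$$o_Q\le3\tau\big(v(1/6)-v(2/3)\big)+\tau^{1-p}R^p .$$
We also have
$$v(1/6)\le\psi_b,\qquad v(2/3)\ge f_1(a)-3^{p-1}R^p,\qquad\psi_b-f_1(a)\le u_a+u_b+o_Q.$$
Hence $o_Q\le6\tau(u_a+u_b)+4\tau^{1-p}R^p$. Choosing $\tau=\min(1/6,\,R(u_a+u_b)^{-1/p})$ yields
$$o_Q\le10R\big(u_a^{1-1/p}+u_b^{1-1/p}\big)+2(6R)^p.\tag{18}$$

Put
$$z_k(a)=\sum_{Q\in\mathcal G_k,\ a\in3Q}\frac{\omega_Q}{n_A(Q)},$$
and define $z_k(b)$ in the same way using $n_B$. Then $0\le z_k\le3^d$ and $\sum_xz_k(x)\le CN(2^{k-1})$.

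Let $y_x=\sum_k2^kz_k(x)$. The terms with $2^k\le y_x/(4\cdot3^d)$ contribute at most $y_x/2$. Consequently $y_x^p\le C^p\sum_k2^{kp}z_k(x)$.

Average (18) over $a,b\in3Q$ and insert the result in (17). With $\Sigma=\sum_k2^{kp}N(2^{k-1})$, Young's inequality gives
$$\mathsf W+\sum_xu_x\le C\sum_xu_x^{1-1/p}y_x+C^p\Sigma\le\sum_xu_x+C^p\Sigma .$$
Finally, summing a geometric series for each singular value gives
$$\Sigma\le C^p(1-2^{1-p})^{-1}\sum_j\|V_j\|_p^p.$$
Since $(1-2^{1-p})^{-1}\le Cp/(p-1)$, this proves Theorem 2. ∎
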